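\documentclass[journal,draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}
\title{Joint Distribution of Ages of Information via Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider status updating systems in which a finite-state Markov chain drives a vector of Age of Information (AoI) processes through linear reset maps. Abd-Elmagid and Dhillon showed that the joint moments and the joint moment generating function (MGF) of these processes converge to the solutions of certain linear equations. Their proof uses the stochastic hybrid system (SHS) generator, tensor-valued differential equations, a Perron--Frobenius argument, and an induction on the number of ages. We give a short probabilistic proof that uses none of these. In reversed time, each age is the absorption time of a finite Markov chain, and the equation for the mean ages shows that this time has an exponential tail. All joint moments and the joint MGF then converge by dominated convergence, and their equations follow from conditioning on one transition. The proof needs a weaker hypothesis and gives an explicit region of convergence. Finally, we show that the half-space originally claimed for the MGF is too large when the arguments have mixed signs, and we prove convergence at every point where the stationary MGF is finite.
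\end{abstract}

\section{Introduction}\label{sec:intro}
Real-time monitoring and control applications depend on how recent their information is. The AoI, introduced in \cite{kaul}, measures this by the time elapsed since the generation of the newest update held by a monitor. When updates move according to a finite-state Markov chain, the standard tool for computing AoI is the SHS approach of \cite{yateskaul,yates}, which builds on \cite{hespanha} and reduces the stationary moments and MGF of each age to linear equations. Abd-Elmagid and Dhillon \cite{AD} extended this approach to several ages at once. Their main result \cite[Theorem~1]{AD} states that if the equations for the joint first moments have positive solutions, then all joint moments and the joint MGF converge to limits that satisfy similar equations. In this paper, we prove this theorem by following each update backward in time to the instant of its generation. The complete proof occupies Appendices~\ref{app:rev}--\ref{app:main} and uses only textbook facts about finite Markov chains.

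\subsection{Related Work}
The closest prior work falls into three groups: i) SHS-based convergence theorems, ii) analyses of AoI in reversed time, and iii) classical probabilistic tools on which we draw.

{\it SHS-based convergence theorems.} Convergence of the mean ages was established in \cite{yateskaul}, and that of the marginal moments and MGFs in \cite{yates}. The authors of \cite{AD} followed the same route for the joint quantities, and theirs is the only proof of the general joint theorem that we know of. For a multi-source pushout server, the joint distribution was obtained by Palm calculus in \cite{jiang}.

{\it AoI analysis in reversed time.} The idea of computing an age by looking backward is not ours. Rizk and Le Boudec \cite{rizk} combined Palm calculus with the reversed chain to find the AoI distribution in a particular queue. Maranzatto and Michelen \cite{MM} identified the age in a Poisson gossip network with a first passage time in the reversed graph. Using that identity, Maranzatto and Ulukus \cite{MU} rederived the SHS moment recursions for gossip networks by conditioning on the first transition. The works \cite{MM,MU} are the nearest in spirit to ours, but their model has no modulating chain, and \cite{MU} treats marginal moments only. Absorbing chains running in forward time have also been used to obtain AoI distributions in specific systems, e.g., in \cite{akar}.

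{\it Classical tools.} Constructing a stationary state from the infinite past goes back to Loynes \cite{loynes}, and was carried out for random affine recursions by Brandt \cite{brandt}. The reversed chain is standard \cite[Theorem~1.12]{kelly}, and our tail bound is a drift argument of the Foster--Lyapunov type \cite{foster}. What we add is the observation that, for any age SHS, the mean-age equation is exactly such a drift condition in reversed time, and that this one condition controls all joint quantities.

\begin{table}[t]
\centering
\caption{Ingredients of the Two Proofs.}\label{tab:compare}
\begin{tabular}{|l|p{5.6cm}|p{5.2cm}|}
\hline
Step & The proof in \cite{AD} & This paper\\ \hline
State at time $t$ & Extended generator, Dynkin's formula, and tensor differential equations & Reversal of a sample path (Lemma~\ref{lem:rev})\\ \hline
Decay & Perron--Frobenius lemma of \cite{yates}, applied at every order & One drift inequality for a single age (Lemma~\ref{lem:tail})\\ \hline
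Convergence & Stability of linear systems and induction on the order & Dominated convergence\\ \hline
Equations & Fixed points of the differential equations & Conditioning on one transition\\ \hline
\end{tabular}
\end{table}

\subsection{Contributions}
{\it A short proof of the joint convergence theorem.} We represent the stationary age vector as a vector of absorption times, and deduce both parts of \cite[Theorem~1]{AD} from this representation. Table~\ref{tab:compare} compares the two proofs.

{\it A weaker hypothesis and an explicit constant.} For $r$ ages, \cite{AD} assumes positive solutions of $r$ linear systems, one for each order up to $r$. We need only the first of them. The threshold $s_0$ for the MGF, whose existence is asserted in \cite{AD}, can be taken to be the reciprocal of the largest conditional mean age.

{\it The region of convergence.} The MGF part of \cite[Theorem~1]{AD} is stated for all real $\bs$ with $\sum_j s_j<s_0$. We show by an example that this is false for two or more ages, and prove it under the condition $\sum_j\max(s_j,0)<s_0$. The two conditions agree for a single age, and whenever no two entries of $\bs$ have opposite signs. We also prove the conclusion at every other $\bs$ where the stationary MGF is finite, and divergence where it is not. Thus, every valid case of the original statement is covered.

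\subsection{Challenges in the SHS-based Proof and How They Are Avoided}
Differential equations track expectations, and the expectation of a product is not determined by the expectations of its factors. For this reason, the SHS-based proof needs a new and larger system for each number of ages, along with a stability check for that system and an account of the lower-order terms created by resets to zero. We work instead with the ages themselves, all defined on a single backward path. A monomial or an exponential in any number of ages is bounded by a function of the largest age, and the tail of the largest age follows from the marginal tails by a union bound. The dependence between the ages therefore plays no role in the convergence proof.

\subsection{Organization}
Section~\ref{sec:model} describes the model and the result to be proved. Section~\ref{sec:joint} introduces the backward representation and states the main theorem. Section~\ref{sec:roc} determines the region of convergence of the joint MGF, and Section~\ref{sec:con} concludes. All proofs are in the Appendix.

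\subsection{Notations}
We write $i:j$ for $\{i,\ldots,j\}$, $\ind(\cdot)$ for an indicator, and $\E[Y;G]$ for $\E[Y\ind(G)]$. Vectors are rows, $\mathbf{e}_j$ is the $j$-th unit vector, and $\|\bx\|=\max_k|x_k|$. For a vector $\bmm$ of non-negative integers and a real vector $\bs$, we set $|\bmm|=\sum_j m_j$ and $\sigma(\bs)=\sum_j\max(s_j,0)$. By convention, $0^0=1$.

\section{System Model and Problem Statement}\label{sec:model}
\subsection{Network Model}
We use the model of \cite{yates,AD}. The discrete state $q(t)$ is a continuous-time Markov chain on a finite set $\cQ$, with a finite set $\cL$ of labeled transitions. Transition $l$ leads from $q_l$ to $q'_l$ at rate $\lambda_l>0$, and self-transitions and parallel transitions are allowed. Let $\cL'_q=\{l:q'_l=q\}$ be the set of transitions into $q$, and let $d_q=\sum_{l:q_l=q}\lambda_l$ be the total rate out of $q$. Throughout, $q(t)$ is ergodic, with stationary probabilities $\pi_q>0$ satisfying
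\begin{align}\label{eq:balance}
\pi_q d_q=\sum_{l\in\cL'_q}\lambda_l\pi_{q_l},\qquad q\in\cQ.
\end{align}
The ages $\bx(t)=[x_1(t)\;\cdots\;x_n(t)]$ are non-negative and grow at unit rate between transitions. Transition $l$ replaces $\bx$ by $\bx\bA_l$, where $\bA_l$ is a binary matrix with at most one $1$ in each column. The initial state $(q(0),\bx(0))$ may be random. Given $q(0)$, the subsequent transitions are independent of $\bx(0)$.

\subsection{An SHS-based Formulation and Problem Statement}
It is convenient to add a dummy coordinate $x_0\equiv0$. Let $a_l(k)$ be the row of the $1$ in column $k$ of $\bA_l$, let $a_l(k)=0$ if that column is zero, and let $a_l(0)=0$. Then, transition $l$ simply replaces $x_k$ by $x_{a_l(k)}$. For a list $K=(k_1,\ldots,k_r)\in(0:n)^r$, in which repetitions are allowed, we write $a_l(K)=(a_l(k_1),\ldots,a_l(k_r))$. We call $K$ {\it proper} if it has no zero entry. The quantities of interest are
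\begin{align}
v^{(\bmm)}_{q,K}(t)&=\E\Big[\prod_{j=1}^r x_{k_j}(t)^{m_j};\,q(t)=q\Big],\label{eq:v}\\
u^{(\bs)}_{q,K}(t)&=\E\Big[\exp\Big(\sum_{j=1}^r s_jx_{k_j}(t)\Big);\,q(t)=q\Big],\label{eq:u}
\end{align}
whose sums over $q$ are the joint moments and the joint MGF. Our objective is to show that they converge to limits satisfying, for all $q\in\cQ$ and all proper $K$,
\begin{align}
d_q\,\bar v^{(\bmm)}_{q,K}&=\sum_{j=1}^r m_j\,\bar v^{(\bmm-\mathbf{e}_j)}_{q,K}+\sum_{l\in\cL'_q}\lambda_l\,\bar v^{(\bmm)}_{q_l,a_l(K)},\label{eq:mom}\\
\Big(d_q-\sum_{j=1}^r s_j\Big)\bar u^{(\bs)}_{q,K}&=\sum_{l\in\cL'_q}\lambda_l\,\bar u^{(\bs)}_{q_l,a_l(K)},\label{eq:mgf}
\end{align}
where terms with $m_j=0$ are omitted from the first sum in (\ref{eq:mom}).

\begin{remark}\label{rem:dict}
These are the two equations of \cite[Theorem~1]{AD}, where they are written with mode products. As in \cite[Corollaries~1 and~2]{AD}, the $K$-th entry of $\mathcal{V}\times_1\bA_l\cdots\times_r\bA_l$ is $\sum_{i_1,\ldots,i_r}\mathcal{V}_{i_1\cdots i_r}\prod_j[\bA_l]_{i_j,k_j}$. This equals $\mathcal{V}_{a_l(K)}$ if $a_l(K)$ is proper, and $0$ otherwise. Hence, (\ref{eq:mom}) is the moment equation of \cite{AD} when all $m_j\ge1$. An index with $m_j=0$ has to be deleted from $K$ before that equation is applied, which (\ref{eq:mom}) does automatically. In (\ref{eq:mgf}), the transitions with $a_l(K)$ proper give the mode-product term of \cite{AD}. The others give the limit of its forcing term
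\begin{align}\label{eq:c}
c_{q,K}(t)=\sum_{l\in\cL'_q:\ a_l(K)\ \mathrm{not\ proper}}\lambda_l\,u^{(\bs)}_{q_l,a_l(K)}(t).
\end{align}
\end{remark}

The hypothesis of \cite[Theorem~1]{AD} is that (\ref{eq:mom}) with $\bmm=[1\;\cdots\;1]$ has a positive solution for each list length $1,\ldots,r$. We keep only the case of length one, which is the hypothesis of \cite{yateskaul,yates}.

\begin{assumption}\label{as:one}
There are numbers $y_{q,k}\ge0$, with $y_{q,0}=0$, such that
\begin{align}\label{eq:mean}
d_q\,y_{q,k}=\pi_q+\sum_{l\in\cL'_q}\lambda_l\,y_{q_l,a_l(k)},\qquad q\in\cQ,\ k\in1:n.
\end{align}
\end{assumption}

This forces $d_q>0$ and $y_{q,k}\ge\pi_q/d_q$ for $k\ne0$. We define
\begin{align}\label{eq:s0}
s_0=\min_{q\in\cQ,\ k\in1:n}\ \pi_q/y_{q,k}>0.
\end{align}

\section{Joint Analysis of Age Processes in Reversed Time}\label{sec:joint}
\subsection{Backward Representation of the Age Vector}
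The {\it backward chain} $b(\tau)$, $\tau\ge0$, starts from the distribution $\pi$. While in state $q$, it crosses each transition $l\in\cL'_q$ in the opposite direction, moving to $q_l$, at rate
\begin{align}\label{eq:hat}
\hat\lambda_l=\lambda_l\,\pi_{q_l}/\pi_{q'_l}.
\end{align}
By (\ref{eq:balance}), these rates add up to $d_q$. This is the usual time reversal of $q(t)$, so it is irreducible with stationary distribution $\pi$. A path of either chain is understood to include the labels of its transitions.

For each $k\in0:n$, a {\it tracer} $\kappa_k(\tau)$ starts at $k$ and moves from $i$ to $a_l(i)$ whenever the backward chain crosses $l$. It records where the update now held at position $k$ was located $\tau$ time units ago, and it is absorbed at $0$ when it reaches the generation of that update. Let
\begin{align*}
T_k=\inf\{\tau\ge0:\kappa_k(\tau)=0\},\qquad \bT=[T_1\;\cdots\;T_n],
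\end{align*}
so that $T_0=0$. The first lemma expresses the state at time $t$ in these terms.

\begin{lemma}\label{lem:rev}
Let $(p,\bxi)$ be a copy of $(q(0),\bx(0))$ independent of the backward chain, let $\xi_0=0$, and define
\begin{align*}
X_k(t)=\min(T_k,t)+\xi_{\kappa_k(t)},\qquad W(t)=\ind(b(t)=p)/\pi_p.
\end{align*}
Then, for every measurable $f\ge0$ and every $t\ge0$,
\begin{align}\label{eq:dual}
\E[f(q(t),\bx(t))]=\E[f(b(0),\bX(t))\,W(t)].
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rev}.
\end{IEEEproof}

Note that $\bX(t)=\bT$ as soon as $t\ge\|\bT\|$. The second lemma shows that this happens quickly.

\begin{lemma}\label{lem:tail}
Under Assumption~\ref{as:one}, there is a constant $C$ such that $\Prob(\|\bT\|>t)\le Ce^{-s_0t}$ for all $t\ge0$. In particular, $\E[e^{\sigma\|\bT\|}]<\infty$ for every $\sigma<s_0$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tail}.
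\end{IEEEproof}

\subsection{Stationary Joint Moments and Joint MGFs}
The candidate limits are obtained by substituting $(b(0),\bT)$ for $(q(t),\bx(t))$ in (\ref{eq:v}) and (\ref{eq:u}):
\begin{align}\label{eq:limits}
\bar v^{(\bmm)}_{q,K}=\E\Big[\prod_{j=1}^rT_{k_j}^{m_j};\,b(0)=q\Big],\qquad
\bar u^{(\bs)}_{q,K}=\E\Big[\exp\Big(\sum_{j=1}^rs_jT_{k_j}\Big);\,b(0)=q\Big].
\end{align}
We are now ready to state the main result.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:one}, the following hold for every $r\ge1$, $q\in\cQ$ and $K\in(0:n)^r$.
\begin{itemize}
\item[(i)] If $\E[\|\bx(0)\|^{|\bmm|}]<\infty$, then $v^{(\bmm)}_{q,K}(t)\to\bar v^{(\bmm)}_{q,K}<\infty$. For proper $K$, the limits satisfy (\ref{eq:mom}).
\item[(ii)] If $\sigma(\bs)<s_0$ and $\E[e^{\sigma(\bs)\|\bx(0)\|}]<\infty$, then $u^{(\bs)}_{q,K}(t)\to\bar u^{(\bs)}_{q,K}<\infty$. For proper $K$, the term $c_{q,K}(t)$ converges as well, and the limits satisfy (\ref{eq:mgf}).
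\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{remark}
The conditions on $\bx(0)$ hold for every deterministic initial state. They say exactly that (\ref{eq:v}) and (\ref{eq:u}), respectively, are finite at $t=0$ for all $q$ and $K$. This is implicit in \cite{AD}, where these numbers are the initial values of the differential equations.
\end{remark}

In applications, the limits are computed by solving (\ref{eq:mom}) and (\ref{eq:mgf}). An entry whose list is not proper is either zero or an entry for a shorter list, and the empty list gives $\pi_q$. The equations can therefore be solved in order of increasing $r$ and $|\bmm|$. The next result, which is not needed for Theorem~\ref{thm:main}, shows that each step has a unique solution.

\begin{cor}\label{cor:unique}
Let Assumption~\ref{as:one} hold, and let $z\in\mathbb{C}$ satisfy $\mathrm{Re}\,z<s_0$. Suppose that $w_{q,K}$, $K\in(0:n)^r$, vanishes when $K$ is not proper, and that $(d_q-z)w_{q,K}=\sum_{l\in\cL'_q}\lambda_lw_{q_l,a_l(K)}$ when $K$ is proper. Then, $w=0$. Consequently, (\ref{eq:mom}) and, for $\sigma(\bs)<s_0$, (\ref{eq:mgf}) determine the limits uniquely.
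\end{cor}
\begin{IEEEproof}
See Appendix~\ref{app:unique}.
\end{IEEEproof}

In particular, $y_{q,k}=\E[T_k;b(0)=q]$, so $1/s_0$ is the largest stationary mean age conditioned on the discrete state. Corollary~\ref{cor:unique} also says that every eigenvalue of the matrix $\mathbf{B}_{\rm K}-\mathbf{D}_{\rm K}$ governing the differential equations of \cite{AD} has real part at most $-s_0$, which recovers the stability statement proved there.

\section{Region of Convergence of the Joint MGF}\label{sec:roc}
\subsection{Failure of the Half-space Condition}
The following example shows that $\sigma(\bs)$ cannot be replaced by $\sum_js_j$ in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:example}
Let $J\subseteq1:n$, and consider a system with $\bx(0)=\mathbf{0}$, one discrete state $q$, and two self-transitions of unit rate. The first resets the ages in $J$ to zero, the second resets the other ages to zero, and each leaves the remaining ages unchanged. This system satisfies Assumption~\ref{as:one} with $s_0=1$, as well as all the hypotheses of \cite[Theorem~1]{AD}. If $K=(1,\ldots,n)$, $\{j:s_j>0\}=J$ and $\sigma(\bs)\ge1$, then $u^{(\bs)}_{q,K}(t)\to\infty$.
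\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:example}.
\end{IEEEproof}

For $n=2$ and $J=\{1\}$, the MGF diverges at $\bs=[1\;\,{-1}]$, although $s_1+s_2=0$ lies below every positive threshold. The reason can be seen in (\ref{eq:c}). The condition $\sum_js_j<s_0$ makes the homogeneous equation stable, but the forcing term contains MGFs evaluated at subvectors of $\bs$, and the largest sum of a subvector is $\sigma(\bs)$. Proposition~\ref{prop:example} also shows that $\{\sigma(\bs)<1\}$ is the largest region of convergence common to all systems with $s_0=1$.

\subsection{The Exact Region}
For a given system, the MGF may converge outside the region of Theorem~\ref{thm:main}. The same proof settles all remaining values of $\bs$.

\begin{prop}\label{prop:exact}
Let Assumption~\ref{as:one} hold, and let $\bs\in\mathbb{R}^r$ satisfy $\E[e^{\sigma(\bs)\|\bx(0)\|}]<\infty$. Then, $u^{(\bs)}_{q,K}(t)\to\bar u^{(\bs)}_{q,K}\in(0,\infty]$ for all $q$ and $K$. If this limit is finite and $K$ is proper, then $c_{q,K}(t)$ has a finite limit and (\ref{eq:mgf}) holds.
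\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

Thus, the conclusion of \cite[Theorem~1(ii)]{AD} holds at precisely those $\bs$ for which the stationary MGF in (\ref{eq:limits}) is finite.

\section{Conclusion}\label{sec:con}
We proved the convergence theorem of \cite{AD} for joint moments and joint MGFs by tracing updates backward in time. The mean-age equation bounds the tail of the time needed to reach the generation of every update, and this bound yields convergence for any number of ages. The argument also removed the higher-order hypotheses, gave an explicit threshold, and corrected the region of convergence of the MGF. Since the $T_k$ are hitting times of closed sets for the finite chain $(b,\kappa_1,\ldots,\kappa_n)$, the stationary age vector is multivariate phase-type in the sense of \cite{assaf}. Known results for that class can therefore be applied to any age SHS satisfying Assumption~\ref{as:one}.

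\appendix
\subsection{Proof of Lemma~\ref{lem:rev}}\label{app:rev}
Condition on $(p,\bxi)$. Consider a forward path $\omega$ on $[0,t]$ that starts at $p$, makes the transitions $l_1,\ldots,l_N$, and ends at $q$. Its density with respect to the transition times is
\begin{align*}
D(\omega)=\lambda_{l_1}\cdots\lambda_{l_N}\exp\Big(-\int_0^td_{\omega(\tau)}\,{\rm d}\tau\Big).
\end{align*}
The backward chain has the same total rates $d_q$. It therefore traverses $\omega$ in the opposite direction with density
\begin{align*}
\pi_q\,\hat\lambda_{l_1}\cdots\hat\lambda_{l_N}\exp\Big(-\int_0^td_{\omega(\tau)}\,{\rm d}\tau\Big)=\pi_pD(\omega),
\end{align*}
because the ratios in (\ref{eq:hat}) telescope to $\pi_p/\pi_q$. Hence, the backward path weighted by $W(t)$ has the law of the reversed forward path, and $b(0)$ corresponds to $q(t)$.

It remains to read the ages from this path. Going back over an interval without transitions lowers each age by the length of the interval, and going back over transition $l$ replaces the index $i$ by $a_l(i)$. Thus, $x_k(t)=\tau+x_{\kappa_k(\tau)}(t-\tau)$ between transitions, as long as the tracer has not been absorbed. If $T_k\le t$, the traced age was set to zero at time $t-T_k$, so $x_k(t)=T_k$. Otherwise, $x_k(t)=t+\xi_{\kappa_k(t)}$. In both cases, $x_k(t)=X_k(t)$, which gives (\ref{eq:dual}).
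\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
Fix $k\in1:n$. The pair $Z(t)=(b(t),\kappa_k(t))$ is a Markov chain on the finite set $\cQ\times(0:n)$. Let $h(q,i)=y_{q,i}/\pi_q$. By (\ref{eq:s0}), we have $h\le1/s_0$. The drift of $h$ in state $(q,i)$ is
\begin{align*}
\sum_{l\in\cL'_q}\hat\lambda_l\big[h(q_l,a_l(i))-h(q,i)\big]
=\frac{1}{\pi_q}\Big[\sum_{l\in\cL'_q}\lambda_ly_{q_l,a_l(i)}-d_qy_{q,i}\Big]
\overset{({\rm a})}{=}-\ind(i\ne0)\le-s_0h(q,i),
\end{align*}
where step (a) is (\ref{eq:mean}). Kolmogorov's forward equation gives $\frac{\rm d}{{\rm d}t}\E[h(Z(t))]\le-s_0\E[h(Z(t))]$, and so $\E[h(Z(t))]\le e^{-s_0t}/s_0$. On $\{T_k>t\}$, we have $h(Z(t))\ge1/d_{\max}$, where $d_{\max}=\max_qd_q$. Markov's inequality and a union bound over $k$ yield the claim with $C=nd_{\max}/s_0$.
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
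{\it Convergence.} Let $f$ be the function of $(q(t),\bx(t))$ whose expectation is (\ref{eq:v}) or (\ref{eq:u}), and let $F=f(b(0),\bT)$. Both $F$ and $f(b(0),\bX(t))$ are bounded by
\begin{align*}
\Phi=(\|\bT\|+\|\bxi\|)^{|\bmm|}\ \text{ in case (i)},\qquad \Phi=e^{\sigma(\bs)(\|\bT\|+\|\bxi\|)}\ \text{ in case (ii)}.
\end{align*}
By Lemma~\ref{lem:tail} and the independence of $\bT$ and $\bxi$, $\Phi$ is integrable. Fix $\tau$ and let $G=\{\|\bT\|\le\tau\}$. For $t\ge\tau$, Lemma~\ref{lem:rev} gives
\begin{align}\label{eq:split}
\E[f(q(t),\bx(t))]=\E[F\,W(t);G]+\E[f(b(0),\bX(t))\,W(t);G^c].
\end{align}
The variable $F\ind(G)$ is bounded and is determined by the backward path up to time $\tau$. Given that path and $p$, the mean of $W(t)$ is $\Prob(b(t)=p\mid b(\tau),p)/\pi_p$, which tends to $1$ by ergodicity. Also, $W(t)\le1/\pi_{\min}$, where $\pi_{\min}=\min_q\pi_q$. Hence, the first term in (\ref{eq:split}) tends to $\E[F;G]$, and the second is at most $\E[\Phi;G^c]/\pi_{\min}$ for all $t$. As $\tau\to\infty$, these two numbers tend to $\E[F]$ and $0$ by dominated convergence. Thus, the left side of (\ref{eq:split}) converges to $\E[F]$, which is the limit in (\ref{eq:limits}). The convergence of $c_{q,K}(t)$ follows from (\ref{eq:c}).

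{\it The MGF equation.} Given $b(0)=q$, the backward chain waits for an exponential time $\theta$ of rate $d_q$, and then, independently of $\theta$, crosses $l\in\cL'_q$ with probability $\hat\lambda_l/d_q$. For $k\ne0$, we then have $T_k=\theta+T'_{a_l(k)}$, where the $T'_i$ are the absorption times for the chain restarted from $q_l$. For proper $K$, this gives
\begin{align}\label{eq:step}
\frac{\bar u^{(\bs)}_{q,K}}{\pi_q}=\E\big[e^{\theta\sum_js_j}\big]\sum_{l\in\cL'_q}\frac{\hat\lambda_l}{d_q}\,\frac{\bar u^{(\bs)}_{q_l,a_l(K)}}{\pi_{q_l}}.
\end{align}
The left side is finite and every factor on the right is positive, so every factor is finite. In particular, $\E[e^{\theta\sum_js_j}]=d_q/(d_q-\sum_js_j)$. Substituting this and (\ref{eq:hat}) into (\ref{eq:step}) yields (\ref{eq:mgf}).

{\it The moment equation.} By Lemma~\ref{lem:tail}, each $\bar u^{(\bs)}_{q,K}$ is finite, and (\ref{eq:mgf}) holds, for $\bs$ near $\mathbf{0}$, whatever $\bx(0)$ may be. We may therefore differentiate under the expectation in (\ref{eq:limits}), and the derivative $\partial_{s_1}^{m_1}\cdots\partial_{s_r}^{m_r}$ of $\bar u^{(\bs)}_{q,K}$ at $\mathbf{0}$ is $\bar v^{(\bmm)}_{q,K}$. Applying this derivative to (\ref{eq:mgf}) gives (\ref{eq:mom}).
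\hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:unique}}\label{app:unique}
Let $M$ be the maximum of $|w_{q,K}|/y_{q,k_1}$ over all $q$ and all proper $K$. At a maximizer,
\begin{align*}
(d_q-\mathrm{Re}\,z)My_{q,k_1}\le|(d_q-z)w_{q,K}|\le M\sum_{l\in\cL'_q}\lambda_ly_{q_l,a_l(k_1)}=M(d_qy_{q,k_1}-\pi_q).
\end{align*}
Hence, $M(\pi_q-y_{q,k_1}\mathrm{Re}\,z)\le0$. The bracket is positive by (\ref{eq:s0}), so $M=0$. For uniqueness, apply this at each step of the recursion to the difference of two solutions, with $z=0$ for (\ref{eq:mom}). For (\ref{eq:mgf}), take $z$ to be the sum of the subvector of $\bs$ used at that step, which is at most $\sigma(\bs)$.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:example}}\label{app:example}
Equation (\ref{eq:mean}) reads $2y_{q,k}=1+y_{q,k}$, so $y_{q,k}=1$ and $s_0=1$. The positive solutions of higher order required in \cite{AD} are supplied by Theorem~\ref{thm:main}(i). The ages in $J$ share one value at time $t$, and the other ages share another. These values are distributed as $\min(\theta_1,t)$ and $\min(\theta_2,t)$, where $\theta_1$ and $\theta_2$ are independent unit exponentials. With $\beta=-\sum_{j\notin J}s_j\ge0$, we get
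\begin{align*}
u^{(\bs)}_{q,K}(t)=\E\big[e^{\sigma(\bs)\min(\theta_1,t)}\big]\,\E\big[e^{-\beta\min(\theta_2,t)}\big]\ge\frac{\E[e^{\min(\theta_1,t)}]}{1+\beta}=\frac{1+t}{1+\beta},
\end{align*}
which tends to infinity.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:exact}}\label{app:exact}
We use the notation of Appendix~\ref{app:main}. Since $F$ is bounded on $G$, the first term in (\ref{eq:split}) still tends to $\E[F;G]$. If $\E[F]=\infty$, letting $\tau\to\infty$ proves the claim. Otherwise, define
\begin{align*}
F_t=\exp\Big(\sum_js_j\min(T_{k_j},t)\Big)\ind(b(0)=q),\qquad \gamma=\min_{q'\in\cQ,\ K'\in(0:n)^r}\bar u^{(\bs)}_{q',K'}/\pi_{q'}.
\end{align*}
Here, $\gamma>0$ because $\bT$ is almost surely finite, and $f(b(0),\bX(t))\le e^{\sigma(\bs)\|\bxi\|}F_t$. By the Markov property, the mean of $F$ given the backward path up to time $t$ is $F_t\,\bar u^{(\bs)}_{b(t),K'}/\pi_{b(t)}\ge\gamma F_t$, where $K'=(\kappa_{k_1}(t),\ldots,\kappa_{k_r}(t))$. For $t\ge\tau$, that path determines $G$, so the second term in (\ref{eq:split}) is at most
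\begin{align*}
\frac{\E[e^{\sigma(\bs)\|\bxi\|}]\,\E[F_t;G^c]}{\pi_{\min}}\le\frac{\E[e^{\sigma(\bs)\|\bxi\|}]\,\E[F;G^c]}{\gamma\,\pi_{\min}}.
\end{align*}
This bound does not depend on $t$ and vanishes as $\tau\to\infty$, which proves convergence. Finally, the argument following (\ref{eq:step}) used only the finiteness of $\bar u^{(\bs)}_{q,K}$. It shows that (\ref{eq:mgf}) holds and that all its terms are finite, so $c_{q,K}(t)$ has a finite limit by (\ref{eq:c}).
\hfill\IEEEQED

\end{document}
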